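\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Exact low-frequency conductivity of doped Mott insulators\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regular low-frequency conductivity of a doped one-dimensional
Mott insulator at arbitrary interaction strength. The amplitude of the $\omega^3$
law, and its extension to finite temperature and Zeeman field, are fixed by the
flux dependence of static quantities. As a function of the doping $\delta$, the
amplitude diverges as $1/\delta$ at the doping-driven Mott transition. At the
interaction-driven one it diverges as $\delta^{-4}\ln^{-4}(1/\delta)$, with a
universal coefficient. Electrons have a second absorption channel, involving spin,
which the sine-Gordon description omits. We compute both channels for the Hubbard
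model at all $U>0$. At large $U$ the spin channel carries more than $97\%$ of the
low-frequency absorption. In a Zeeman field it changes the exponent from $3$ to $1$.
\end{abstract}

\section{Introduction}

A one-dimensional Mott insulator can be made metallic by weakening the repulsion at
commensurate filling (the Mott-U transition) or by doping (the Mott-$\delta$
transition). Giamarchi \cite{G} described both with a sine-Gordon model for the
charge sector. The optical conductivity of the doped system then has three
features: a Drude peak, an interband continuum above the Mott gap, and a regular
absorption proportional to $\omega^3$ at low frequency.

The first two have been studied quantitatively. The Drude weight follows from the
Bethe ansatz \cite{SS}. The interband spectrum has been computed from form factors
in the insulator \cite{FF}, and by semiclassical \cite{ACL}, mobile-impurity and
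numerical methods \cite{VE} at finite doping. The $\omega^3$ law was found by
Giamarchi and Millis \cite{GM} to lowest order in the bare band curvature, and
later treatments of curvature in the conductivity are also perturbative
\cite{Voit,Teber}. Such an expansion fails near a Mott transition, where the
curvature is generated by the umklapp term itself. To our knowledge the exact
amplitude has not been obtained, even for the sine-Gordon or Hubbard models.

Here we obtain it for a general chain. At zero temperature we find
\begin{equation}\label{T0}
\sigma(\omega)\simeq (A+B_-)\,\omega^3+6B_-\Big(1+\frac{v}{u_\sigma}\Big)^2h^2\omega ,
\qquad A=\frac{(\partial_\kappa^2K)^2}{1536\,K^3v^3}.
\end{equation}
In this formula $K$ is the Luttinger parameter, $\kappa$ the flux per unit length,
$v$ and $u_\sigma$ the charge and spin velocities, and $h$ the Zeeman energy. The
coefficient $B_-$ is present only if spin is gapless, and is also a static quantity.

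We build on several existing ideas. Cubic vertices of a Luttinger liquid have been
matched to thermodynamic derivatives in studies of the structure factor
\cite{Pereira,ISG}, including the spin-charge vertices \cite{PS}. The absorption
under lattice modulation has been related to the variation of $K$ \cite{Citro}.
The role of spin fluctuations in the conductivity at large $U$ was studied by
Horsch and Stephan \cite{HS}.

Section~\ref{s2} constructs the current operator. Section~\ref{s3} derives
$\sigma(\omega,T,h)$ and checks it against a microscopic calculation. The two Mott
transitions are treated in section~\ref{s4}, the Hubbard model in section~\ref{s5},
and experimental consequences in section~\ref{s6}.

\section{Lattice effects and the current operator}\label{s2}

Consider a chain with short-range interactions, invariant under translation,
inversion and time reversal. The particles are spinless fermions, bosons, or
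electrons with $SU(2)$ symmetry and gapless spin. For electrons we allow a weak
Zeeman term $-hS^z$ and assume $u_\sigma\neq v$. We set $\hbar$, $k_B$ and the
particle charge to one. With a flux $\kappa L$ through a ring of length $L$, the
current is $J=\partial H/\partial\kappa$. For $\omega>0$ the real part of the
conductivity is
\begin{equation}\label{kubo}
\sigma(\omega)=\lim_{L\to\infty}\frac{1-e^{-\omega/T}}{2\omega L}
\int dt\,e^{i\omega t}\langle J(t)J(0)\rangle .
\end{equation}
Conserved parts of $J$ do not contribute to it.

Let $e(n,\kappa)$ be the ground-state energy density at density $n$ and $h=0$,
followed adiabatically in the flux. It is even in $\kappa$. Subscripts $n$ and
$\kappa$ denote partial derivatives. At $\kappa=0$, $D=e_{\kappa\kappa}$ is the
Drude weight and $D_3=e_{\kappa\kappa\kappa\kappa}$ is the third-order nonlinear
Drude weight \cite{WO,IK}. The Luttinger parameter and the two signed charge
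velocities are
\begin{equation}\label{Kdef}
K(n,\kappa)=\pi\sqrt{e_{\kappa\kappa}/e_{nn}},\qquad
v_s(n,\kappa)=e_{n\kappa}+s\sqrt{e_{nn}e_{\kappa\kappa}},\qquad s=\pm .
\end{equation}
At $\kappa=0$ one has $v_s=sv$ and $D=vK/\pi$. For electrons $K=2K_\rho$, with
$K_\rho$ as in \cite{G}. The right- and left-moving spin modes have speeds
$u_+(n,\kappa)$ and $u_-(n,\kappa)=u_+(n,-\kappa)$, equal to $u_\sigma$ at $\kappa=0$.

We work within Luttinger liquid theory \cite{Haldane81,ISG}: the low-energy
Hamiltonian is a local expansion in the gapless fields, ordered by scaling
dimension. ``Exact'' means the leading low-energy term of this theory, with no
expansion in interaction, curvature or umklapp strength. We do not claim a
mathematical proof starting from the lattice Hamiltonian.

In the doped system the umklapp terms oscillate in space. Well below the Fermi
energy of the dopants they only renormalize the local terms, and $e$ and $u_\pm$
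include this effect to all orders. At a rational filling, a higher umklapp of
dimension $d$ does not oscillate and adds a term $\omega^{2d-5}$ \cite{G}. We
exclude the fillings for which $d\le4$.

Let $\tilde n(x)$ be the density fluctuation, $\theta$ its conjugate phase, and
$\vartheta=\partial_x\theta+\kappa$. By gauge invariance the flux enters only through
$\vartheta$. Let $\tau_\pm$ be the chiral momentum densities of the spin sector,
both counted positive, and $\mathbf J_\pm$ its chiral currents. Then
\begin{equation}\label{H}
H=\int dx\,\big[\,e+u_+\tau_++u_-\tau_-+\lambda\,\mathbf J_+\!\cdot\mathbf J_-+\dots\big],
\end{equation}
where $e$, $u_\pm$ and $\lambda$ are evaluated at $(n+\tilde n(x),\vartheta(x))$. The
dots contain extra gradients or spin operators of higher dimension. Uniform
$\tilde n$ and $\vartheta$ are just changes of particle number and flux, so the
functions in (\ref{H}) are the exact ones defined above. We discard power
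divergences, so that loops of irrelevant vertices do not renormalize them.

The marginal coupling $\lambda$ flows to zero as $1/\ln(1/\omega)$, independently of
its initial value. Its derivatives with respect to $n$ and $\kappa$ therefore vanish
too. We drop it, at the price of relative corrections that vanish logarithmically.

At $\kappa=0$ introduce chiral charge fields $\chi_\pm$ by
\begin{equation}\label{chi}
\tilde n=\sqrt K(\chi_++\chi_-),\qquad \vartheta=\frac{\pi}{\sqrt K}(\chi_+-\chi_-).
\end{equation}
The derivative with respect to $\chi_s$ is
$\nabla_s=\sqrt K\,\partial_n+s\pi K^{-1/2}\partial_\kappa$. The fixed-point
Hamiltonian and the leading spin-charge coupling are
\begin{equation}\label{V}
H_0=\int dx\sum_s(\pi v\chi_s^2+u_\sigma\tau_s),\qquad
V=\int dx\sum_s(\nabla_su_+)(\tau_+\chi_s+\tau_-\chi_{-s}).
\end{equation}

Differentiating (\ref{H}), the terms of $J$ of dimension one and two are
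$D\int\vartheta+D_nP_\rho+wP_\sigma$. Here $w=\partial_\kappa u_+$, and
$P_\rho=\int\tilde n\vartheta$ and $P_\sigma=\int(\tau_+-\tau_-)$ are the charge and
spin momenta. The full Hamiltonian (\ref{H}) conserves $\int\vartheta$ and
$P_\rho+P_\sigma$. Removing them leaves, through dimension three,
\begin{equation}\label{J}
J=(w-D_n)P_\sigma+\int dx\Big[\frac{D_{nn}}2\tilde n^2\vartheta+\frac{D_3}6\vartheta^3
+\sum_s(\nabla_s\partial_\kappa u_+)(\tau_+\chi_s-\tau_-\chi_{-s})\Big].
\end{equation}

No other term can appear at this order. Apart from total derivatives, the only
gradient terms of dimension three are $\chi_+\partial_x\chi_-$ and
$\mathbf J_+\!\cdot\partial_x\mathbf J_-$. Their integrals are even under inversion,
whereas $J$ is odd. A $\kappa$-dependent unitary transformation could also add to $J$
the time derivative of an odd operator. But the odd operators of dimension at most
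two are conserved by $H_0$, so this contribution starts at dimension four.

\section{Transport properties}\label{s3}

\subsection{Scaling form}

When $\omega,T,h\to0$ at fixed ratios and fixed doping, the conductivity is
\begin{equation}\label{main}
\boxed{\;\sigma\simeq A\,F_{1/2}(\omega,T,0)+\sum_{s=\pm}B_s\,F_{r_s}(\omega,T,h),
\qquad r_s=\frac{u_\sigma}{u_\sigma-sv}\;}
\end{equation}
with the universal function
\begin{equation}\label{F}
F_r(\omega,T,h)=\frac\omega2\Big[\omega^2+\frac{4\pi^2T^2+6h^2}{r^2}\Big]
\Big|\coth\frac{r\omega}{2T}+\coth\frac{(1-r)\omega}{2T}\Big| .
\end{equation}
The amplitudes, evaluated at $\kappa=0$, are
\begin{align}
A&=\frac{K_{\kappa\kappa}^2}{1536\,K^3v^3}
=\frac{K}{6144\,\pi^2v^5}\Big(D_{nn}-\frac{\pi^2}{K^2}D_3\Big)^2,\label{A}\\
B_s&=\frac{(\partial_\kappa\Gamma_s)^2}{48\pi^2|u_\sigma-sv|^3},\qquad
\Gamma_s(n,\kappa)=\frac{\nabla_su_+}{u_+-v_s}.\label{B}
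\end{align}
Without gapless spin, $B_s=0$. At $T=0$ the $s=+$ term vanishes, because $r_+$ and
$1-r_+$ have opposite signs, and (\ref{main}) reduces to (\ref{T0}).

\subsection{Derivation}

We first compute the absorption due to a term
\begin{equation}\label{O}
g\int dx\,(\tau_+\chi_s-\tau_-\chi_{-s})
\end{equation}
in $J$. Under $H_0$, the component of $\chi_s$ with wavevector $q$ has frequency
$svq$ and weight $(sq/2\pi)[1+n_B(svq)]$, where $n_B$ is the Bose function. In the
spin sector $\tau_+=\pi\chi_\sigma^2$, where $\chi_\sigma=\sqrt2J_+^z$ is normalized
like $\chi_+$. The Zeeman term gives it the mean value $h/(2\sqrt2\pi u_\sigma)$.
By Wick's theorem, $\tau_+$ has frequency $u_\sigma q$ and connected weight
\begin{equation}
\frac{q}{24\pi}\Big[q^2+\frac{4\pi^2T^2+6h^2}{u_\sigma^2}\Big][1+n_B(u_\sigma q)].
\end{equation}
The two factors in (\ref{O}) carry momenta $q$ and $-q$. We multiply their weights
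and integrate over $q$ with $\delta(\omega-(u_\sigma-sv)q)$. Their frequencies are
then $r_s\omega$ and $(1-r_s)\omega$, and the Bose factors combine with the prefactor
of (\ref{kubo}) into $|1+n_B(r_s\omega)+n_B((1-r_s)\omega)|$. The two terms of
(\ref{O}) contribute equally, giving
\begin{equation}\label{master}
\sigma=\frac{g^2}{48\pi^2|u_\sigma-sv|^5}\,F_{r_s}(\omega,T,h).
\end{equation}

Different channels do not interfere at $\omega\ne0$. Further vertices, or terms of
higher dimension in $J$, cost extra powers of energy. Vertices acting within one
chiral branch are resonant, but they conserve the momentum of that branch. They
broaden the lines above by $o(\omega)$ \cite{ISG}, which does not affect the smooth
function (\ref{master}) at leading order.

\emph{Charge channel.} Insert (\ref{chi}) into the two pure charge terms of
(\ref{J}). The terms $\int\chi_\pm^3$ commute with $H_0$ and do not absorb. What
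remains is
\begin{equation}
g_\rho\int dx\,(\pi\chi_+^2\chi_--\pi\chi_-^2\chi_+),\qquad
g_\rho=\frac{\sqrt K}{2}\Big(D_{nn}-\frac{\pi^2}{K^2}D_3\Big).
\end{equation}
Differentiating $e_{nn}=\pi^2e_{\kappa\kappa}/K^2$ twice in $\kappa$ shows that
$g_\rho=-\pi vK_{\kappa\kappa}/K^{3/2}$. This term has the form (\ref{O}) with $s=-$,
$u_\sigma\to v$ and $h=0$. Equation (\ref{master}) then gives (\ref{A}).

\emph{Spin channel.} The operator $P_\sigma$ in (\ref{J}) has dimension two, and its
conservation is broken by $V$. It therefore contributes at the same order as the
cubic terms. Take two states whose energies differ by $\omega$ and whose spin
momenta differ by $q$. To leading order
\[
\omega\langle f|P_\sigma|i\rangle=\langle f|[V,P_\sigma]|i\rangle=-q\langle f|V|i\rangle .
\]
For the vertex $\tau_+\chi_s$ one has $q/\omega=1/(u_\sigma-sv)$, and for its mirror
image the opposite. The spin part of $J$ is thus a sum of terms (\ref{O}) with
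\begin{equation}
g_s=\nabla_s\partial_\kappa u_+-\frac{(w-D_n)\nabla_su_+}{u_\sigma-sv}
=(u_\sigma-sv)\,\partial_\kappa\Gamma_s .
\end{equation}
The last step uses $K_\kappa=0$ and $\partial_\kappa v_s=D_n$ at $\kappa=0$. With
(\ref{master}) this gives (\ref{B}) and completes the derivation of (\ref{main}).

\subsection{Finite field}

The linear term in (\ref{T0}) extends to any system with several gapless conserved
densities $n_a$, such as electrons at finite magnetization. Give each density a flux
$\kappa_a$, so that $\partial_\kappa=\sum_a\partial_{\kappa_a}$. Replace (\ref{chi}) by
$\tilde n=\mathsf Z(\chi_++\chi_-)$ and $\vartheta=\pi(\mathsf Z^T)^{-1}(\chi_+-\chi_-)$,
where the matrix $\mathsf Z$ separates the normal modes, of velocities $v_i$. The
quadratic part of $J$ is $\int\tilde n^T\mathsf M\vartheta$, with
$\mathsf M_{ab}=\partial_{n_a}\partial_{\kappa_b}\partial_\kappa e$. With
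$\mathsf m=\mathsf Z^T\mathsf M(\mathsf Z^T)^{-1}$, it contains
$\pi\sum_{ij}(\mathsf m_{ji}-\mathsf m_{ij})\int\chi_{+i}\chi_{-j}$. Each such term
creates two bosons with weight $(q/2\pi)^2$ at $\omega=(v_i+v_j)q$. Hence, at $T=0$,
\begin{equation}\label{lin}
\sigma(\omega)\simeq\frac\omega4\sum_{i<j}\frac{(\mathsf m_{ij}-\mathsf m_{ji})^2}{(v_i+v_j)^3}.
\end{equation}
The absorption is linear unless $\mathsf m$ is symmetric, as it is for a single mode
or for unpolarized electrons.

\subsection{Checks}

With Galilean invariance, $e=e(n,0)+n\kappa^2/2m$ and $u_+=u_\sigma+\kappa/m$. Then $K$
and $\Gamma_s$ do not depend on $\kappa$, and (\ref{main}) vanishes as it must.

The numerical coefficients can be checked without bosonization. Take spinless
fermions with dispersion $\varepsilon(k)$ and a weak coupling $g$ between the Fermi
points. The process $(k_F+p_1,-k_F+p_2)\to(k_F+p_1+q,-k_F+p_2-q)$ changes the current
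by $\gamma q(p_1+p_2)$, where $\gamma=\varepsilon'''(k_F)$. The golden rule gives
\begin{equation}\label{golden}
\sigma=\frac{\pi g^2\gamma^2}{(2\pi)^3\omega^3}\int_0^\infty\! dq\,q^2\delta(\omega-2v_Fq)
\int_{-q}^0\!dp_1\int_0^q\!dp_2\,(p_1+p_2)^2=A_0\omega^3,
\end{equation}
with $A_0=g^2\gamma^2/(6144\pi^2v_F^7)$. On the other hand $K=1-g/(\pi\Delta v)$ to
first order, where
$\Delta v=\varepsilon'(\kappa+k_F)-\varepsilon'(\kappa-k_F)\simeq2v_F+\gamma\kappa^2$.
So $K_{\kappa\kappa}=g\gamma/(2\pi v_F^2)$, and (\ref{A}) gives $A=A_0$.

For electrons with purely forward scattering there are four such processes. In the
two with opposite spins, a field replaces $p_1+p_2$ by $p_1+p_2\pm h/v_F$. The golden
rule then gives $\sigma=4A_0\omega^3+48A_0h^2\omega$. In our formulas
$K=2-4g/(\pi\Delta v)$, and $u_+\simeq\varepsilon'(\kappa+\pi n/2)$ depends only on the
right Fermi point up to $O(g^2)$. Thus $K_{\kappa\kappa}=2g\gamma/(\pi v_F^2)$ and
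$\partial_\kappa\Gamma_-=-g\gamma/(2\sqrt2v_F^2)$, so that $A=B_-=2A_0$. Equation
(\ref{T0}) reproduces both terms.

\section{Mott transitions}\label{s4}

Let $\delta>0$ be the deviation of the density from a commensurate filling of order
$p$. For electrons $p=1$ at half filling and $p=2$ at quarter filling. In our
normalization the critical values of \cite{G} are $K=2/p^2$ (Mott-U) and $K=1/p^2$
(Mott-$\delta$).

\subsection{Sine-Gordon model}

The model of \cite{G} is a free charge mode of velocity $u_0$ plus one umklapp cosine.
For any doping and coupling its amplitude is
\begin{equation}\label{SG}
A=\frac{vK}{1536\,\pi^4u_0^4\,\delta^2}\Big(\frac{dK}{d\delta}\Big)^2 .
\end{equation}
The functions $K(\delta)$ and $v(\delta)$ are known from the Bethe ansatz
\cite{Haldane82}. No bare band curvature is needed for the absorption. It vanishes on
the free-soliton (Luther--Emery) line, where $K$ is constant.

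To derive (\ref{SG}), let $\mu$ be the chemical potential. By Lorentz invariance the
pressure $\Pi=\mu\delta-e$ depends only on $\xi=(\mu^2-u_0^2\kappa^2)^{1/2}$, as for a
relativistic superfluid \cite{Son}. The Legendre transformation gives
\[
K^2/\pi^2=\Pi_{\mu\kappa}^2-\Pi_{\mu\mu}\Pi_{\kappa\kappa}=u_0^2\,\Pi'\Pi''/\xi,
\qquad \Pi'^2=\delta^2-e_\kappa^2/u_0^2 .
\]
So $K$ depends only on $(\delta^2-e_\kappa^2/u_0^2)^{1/2}$. Since $e_\kappa\simeq D\kappa$,
we get $K_{\kappa\kappa}=-(dK/d\delta)D^2/(u_0^2\delta)$. Inserting this and $D=vK/\pi$
in (\ref{A}) gives (\ref{SG}).

\subsection{Critical behavior}

Tune the interaction to the Mott-U point and dope the system. The variable $y=p^2K-2$
obeys the Kosterlitz--Thouless flow $dy/d\ell=-y^2$, which the doping stops at
$\ell\simeq\ln(1/\delta)$. Hence $dK/d\delta\simeq1/(p^2\delta\ell^2)$ and $v\to u_0$, and
(\ref{SG}) becomes
\begin{equation}\label{MU}
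A\simeq\frac{1}{768\,\pi^4p^6u_0^3\,\delta^4\ln^4(1/\delta)}\qquad\text{(Mott-U)} .
\end{equation}
The umklapp strength has dropped out.

At the Mott-$\delta$ transition the result does not require Lorentz invariance or
integrability. The dopants are solitons of charge $1/p$ and dispersion
$\varepsilon(k)$, with mass $m$ at the band minimum $k=0$. Let $a(k)$ be the
scattering length, assumed finite, of two solitons with mean momentum $k$. Then
\begin{equation}\label{Md}
A\simeq\frac{m^3\,a''(0)^2}{384\,\pi^3p^3\,\delta}\qquad\text{(Mott-$\delta$)} .
\end{equation}

Indeed, dilute solitons are nearly free fermions filling the interval between
$k_\pm=\kappa/p\pm\pi p\delta$. The leading correction comes from their two-body phase
$\Phi(k,k')\simeq-a(\frac{k+k'}2)(k-k')$, which shifts each momentum by
$-L^{-1}\sum_{k'}\Phi(k,k')$. Thus
\[
e\simeq\int_{k_-}^{k_+}\frac{dk}{2\pi}\,\varepsilon(k)
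-\iint_{k_-}^{k_+}\frac{dk\,dk'}{(2\pi)^2}\,\varepsilon'(k)\Phi(k,k').
\]
In terms of derivatives with respect to $k_\pm$, (\ref{Kdef}) reads
\[
p^2K\simeq1+\frac{2e_{+-}}{e_{++}+e_{--}}\simeq1+\frac{\Phi(k_+,k_-)}{\pi}
=1-2p\delta\,a(\kappa/p)+O(\delta^2).
\]
Together with $v=\pi p\delta/m$ this gives (\ref{Md}). For relativistic solitons
$a(k)=a(0)[1+(k/mu_0)^2]^{-1/2}$, and (\ref{Md}) agrees with the limit of (\ref{SG}).

In both cases the limit $\omega\to0$ is taken first. The $\omega^3$ window shrinks as
$\omega\ll u_0\delta$ for (\ref{MU}) and as $\omega\ll\delta^2/m$ for (\ref{Md}).

\section{Hubbard model}\label{s5}

Take unit hopping, $U>0$ and $0<n<1$. An umklapp transferring $j$ electrons has
dimension $j^2K/4$, plus $1/2$ if $j$ is odd. Since $K>1$, the condition $d>4$ can
fail only at $n=2/3$, which we exclude.

\subsection{Exact amplitudes}

At $h=0$ the spin rapidities fill the real axis and can be eliminated from the
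Lieb--Wu equations \cite{LW,SS}. The charge rapidities have density $\rho(k)$ on an
interval $[Q_-,Q_+]$, over which all $k$ integrals run. Put $x=\sin k$,
$x_s=\sin Q_s$, $2X=x_+-x_-$, and
\[
R(x)=\frac1\pi\int_0^\infty\frac{\cos(tx)\,dt}{1+e^{tU/2}},\qquad
\Theta(x)=2\pi\int_0^xR(x')\,dx' .
\]
The energy is $e=-2\int\rho\cos k\,dk$, and the counting function obeys
\begin{equation}\label{count}
z(k)=k+\int\Theta(x-x')\rho(k')\,dk',\qquad z'=2\pi\rho,\qquad z(Q_s)=\kappa+s\pi n .
\end{equation}
Since $\Theta$ is odd, $\int k\rho\,dk=\int z\rho\,dk=n\kappa$.

We use the two mutually adjoint equations
\begin{align}
f(k)&=f_0(k)+\cos k\int R(x-x')f(k')\,dk',\label{f}\\
W(k)&=W_0(k)+\int R(x-x')\cos k'\,W(k')\,dk'.\label{W}
\end{align}
The density $\rho$ solves (\ref{f}) with $f_0=1/2\pi$. Let $\eta$ be the solution with
$f_0=\sin k/\pi$. Velocities are ratios of dressed derivatives of energy and
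momentum \cite{vel}. For charge at $Q_s$, and for spin at infinite rapidity, they are
\begin{equation}\label{vel}
v_s=\frac{\eta(Q_s)}{\rho(Q_s)},\qquad u_+=\frac{G_\eta}{G_\rho},\qquad
G_f=\int e^{bx}f(k)\,dk,\qquad b=\frac{2\pi}U .
\end{equation}
If $W_0$ depends only on $x$, so does $W$, and (\ref{W}) becomes a convolution
equation on $[x_-,x_+]$. Call its solutions $Z(x)$, $Y(x)$ and $\mathcal R(x,x_0)$ for
the sources $1$, $e^{bx}$ and $R(x-x_0)$. We write $Z=Z(x_\pm)$ and $Y_s=Y(x_s)$.

At $\kappa=0$, where $Q_\pm=\pm Q$, the quantities entering (\ref{A}) and (\ref{B}) are
\begin{align}
K_{\kappa\kappa}&=-\frac{K^2\mathcal R_-}{\pi^2\rho^2}
\Big[\sin Q+\frac{\rho'}{\rho}\cos Q+(\mathcal R_+-\mathcal R_-)\cos^2Q\Big],\label{HK}\\
\partial_\kappa\Gamma_s&=\frac{Z\,Y_s}{2\pi G_\rho}
\Big[\frac{Y_+-Y_-}{G_\rho}-\frac{b\cos Q}{\rho}\Big].\label{HG}
\end{align}
Here $K=Z^2$, $\mathcal R_\pm=\mathcal R(X,\pm X)$, and $\rho,\rho'$ are taken at $k=Q$.

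The derivation rests on the identity
\begin{equation}\label{end}
\frac{\partial}{\partial Q_s}\int W_0f\,dk=s\,W(Q_s)f(Q_s).
\end{equation}
To see it, note that $\partial f/\partial Q_s$ solves (\ref{f}) with source
$s\cos k\,R(x-x_s)f(Q_s)$. By adjointness it contributes $sf(Q_s)[W(Q_s)-W_0(Q_s)]$,
and the boundary term supplies the rest. As in the hydrodynamics of integrable
models \cite{DDKY}, we use the Fermi points as coordinates, with
$dN_s=s\rho(Q_s)\,dQ_s$.

First we relate $dN_s$ to $dn$ and $d\kappa$. Varying (\ref{count}) at fixed $k$ and
integrating by parts gives
\begin{align*}
dz(x)&=\frac12\sum_s\Theta(x-x_s)\Big(dn+\frac{s\,d\kappa}{\pi}\Big)
+\int_{x_-}^{x_+}dx'\,R(x-x')\,dz(x'),\\
dN_s&=\frac12\Big(dn+\frac{s\,d\kappa}\pi\Big)-\frac{s\,dz(x_s)}{2\pi}.
\end{align*}
These equations are invariant under translations of $x$. They are also invariant
under reflection about the midpoint, with $s$, $dz$ and $d\kappa$ changing sign.
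Together with (\ref{end}) for $W_0=1$, this implies
\begin{equation}\label{map}
dn=Z\,(dN_++dN_-),\qquad d\kappa=\zeta\,(dN_+-dN_-),
\end{equation}
where $Z$ and $\zeta$ depend only on $X$.

Next we find $K$ at nonzero flux. Choose constants $\alpha,\beta$ so that
\[
\Omega=e-\alpha n-\beta n\kappa=\int(-2\cos k-\alpha-\beta k)\rho\,dk
\]
is stationary at the point considered. By (\ref{end}) the corresponding $W$ vanishes
at both $Q_s$. Then $\partial W/\partial Q_s=0$ by (\ref{W}), and so
$\partial^2\Omega/\partial Q_+\partial Q_-=0$. By (\ref{map}) this means
$Z^2e_{nn}=\zeta^2e_{\kappa\kappa}$. Hence $K=\pi Z/\zeta$ depends only on $X$. The
relation $K=Z^2$, known at $\kappa=0$ \cite{FK}, therefore holds at nonzero flux as
well. It follows that $\zeta=\pi/Z$ and $\partial/\partial N_s=\nabla_s$.

Now (\ref{end}) gives $\nabla_sG_\rho=Y_s$ and $\nabla_sG_\eta=v_sY_s$. By (\ref{vel}),
\begin{equation}\label{Gam}
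\Gamma_s=-Y_s/G_\rho .
\end{equation}

It remains to differentiate at fixed $n$, where $\partial_\kappa Q_s=Z/[2\pi\rho(Q_s)]$.
Thus $\partial_\kappa X=(Z/4\pi)\sum_ss\cos Q_s/\rho(Q_s)$, which vanishes at
$\kappa=0$. At that point (\ref{f}) and (\ref{W}) give
\[
\partial_\kappa\rho(k)=\frac{Z\cos k}{2\pi}\,[\mathcal R(x,X)-\mathcal R(x,-X)],
\qquad \frac{dZ}{dX}=2\mathcal R_-Z .
\]
Inserting these in $K_{\kappa\kappa}=(dZ^2/dX)\,\partial_\kappa^2X$ yields (\ref{HK}).
To first order in $\kappa$ the interval $[x_-,x_+]$ is only translated, so
$\partial_\kappa\ln Y_s=b\,\partial_\kappa x_s=bZ\cos Q/(2\pi\rho)$. Also
$\partial_\kappa G_\rho=Z(Y_+-Y_-)/2\pi$. Differentiating (\ref{Gam}) yields (\ref{HG}).

\subsection{Strong coupling and small doping}

For $U\to\infty$ at fixed $n$, to leading order $\rho=1/2\pi$, $Q=\pi n$, $Z=Y_s=1$ and
$G_\rho=n$. Moreover $\mathcal R_\pm=2\ln2/(\pi U)$, $Y_+-Y_-=2b\sin\pi n$ and
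$v=2\sin\pi n\gg u_\sigma$. This gives
\begin{equation}\label{largeU}
A\simeq\frac{\ln^22}{192\,\pi^2U^2\sin\pi n},\qquad
\frac{B_\pm}{A}\simeq\frac{2\pi^4}{\ln^22}\Big[\frac{1-\pi n\cot\pi n}{(\pi n)^2}\Big]^2 .
\end{equation}
The bracket equals $\frac13+\frac{(\pi n)^2}{45}+\dots$, a series with positive
coefficients. Hence $B_-/A\ge2\pi^4/(9\ln^22)>45$. At strong coupling, more than $97\%$
of the $\omega^3$ absorption comes from the spin channel, which is absent from a
charge-only theory.

For $\delta=1-n\to0$ at fixed $U$, one has $Q\to\pi$, $Z,Y_s\to1$ and
$\mathcal R_\pm\to R(0)$, with $\mathcal R_+-\mathcal R_-=O(X^2)$. At half filling
(\ref{f}) is solved by a single iteration. With Bessel functions $J_\nu$ and $I_\nu$,
define
\[
c_0=1-\int_0^\infty\!\frac{2J_0(t)\,dt}{1+e^{tU/2}},\quad
c_1=1-\int_0^\infty\!\frac{2tJ_1(t)\,dt}{1+e^{tU/2}},\quad
c_2=1+\int_0^\infty\!\frac{2t^2J_0(t)\,dt}{1+e^{tU/2}} .
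\]
To leading order $2\pi\rho=c_0$, $X=\pi\delta/c_0$, $\rho'/\rho=X(1-c_2/c_0)$ and
$v=2c_1X/c_0$. In the spin sector $G_\rho=I_0(b)$ and $u_\sigma=2I_1(b)/I_0(b)$.
Equations (\ref{HK}) and (\ref{HG}) then give
\begin{equation}\label{half}
A\simeq\frac{c_2^2\,\ln^22}{192\,\pi^3U^2c_0^2c_1^3\,\delta},\qquad
B_\pm\to\frac{I_0(2\pi/U)}{96\,U^2c_0^2\,I_1(2\pi/U)^3}.
\end{equation}
The charge amplitude shows the divergence (\ref{Md}), and the spin amplitude stays
finite. At large $U$ the charge channel takes over only for $\delta\lesssim U^{-3}$.

\section{Experimental consequences}\label{s6}

In the organic conductors considered in \cite{G}, interchain hopping limits the range
of the one-dimensional low-frequency law. Atoms in optical lattices, whose
conductivity can be measured \cite{And}, and numerical spectra are more direct tests.
Equation (\ref{A}) relates the absorption to linear and nonlinear Drude weights, which
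can be computed independently \cite{IK}, so there is no adjustable parameter.

A Zeeman field separates the two channels, since by (\ref{T0}) the field-induced
absorption measures $B_-$ alone. At strong coupling it dominates for
$\omega\lesssim\sqrt6\,hv/u_\sigma$, a scale much larger than $h$.

Two limitations should be kept in mind. For electrons with backscattering the approach
to (\ref{main}) is logarithmic, and at small $U$ it requires
$\ln(1/\omega)\gg1/U$. At finite temperature, (\ref{main}) describes the collisionless
background, which at $h=0$ tends to a plateau proportional to $T^3$ for small
$\omega/T$. It does not give the width of the Drude peak or the dc conductivity, which
depend on the slow relaxation of momentum \cite{RA}.

\end{document}
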